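\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Degrees of Poisson polynomials]{Degrees of Poisson polynomials and special values of Hecke $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

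\begin{abstract}
We study the Poisson lattice sums $\phi_2$ and $\psi_2$, which are the Green's functions of the square and of the square torus. At a rational point $(p/s,q/s)$ the numbers $\exp(8\pi\phi_2)$ and $\exp(8\pi s\psi_2)$ are algebraic, and their minimal polynomials are called Poisson polynomials. We determine the degrees of all these polynomials. This proves Bailey's conjectural generalization of Kimberley's formula and identifies its exceptional cases: off the axes of symmetry, the degree for $\phi_2$ is halved exactly when $s$ divides one of $q^2-p^2$, $2pq$, and $p^2+q^2$. We also decide which points share a polynomial, and we show that $\phi_2$ takes distinct values at rational points of the open square that are not related by a symmetry.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
For $(x,y)\in\R^2\setminus\Z^2$, the two-dimensional \emph{Poisson sums} are
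\begin{align*}
\phi_2(x,y)&=\frac1{\pi^2}\sum_{m,n\text{ odd}}\frac{\cos(m\pi x)\cos(n\pi y)}{m^2+n^2},\\
\psi_2(x,y)&=\frac1{\pi^2}\sum_{\substack{m,n\text{ even}\\(m,n)\ne(0,0)}}\frac{\cos(m\pi x)\cos(n\pi y)}{m^2+n^2}.
\end{align*}
The indices take both signs, and the right-hand sides are read as Fourier series of functions that are smooth away from $\Z^2$. The first sum is the potential of a planar crystal of alternating charges. On the square $|x|,|y|<1/2$ it is the Dirichlet Green's function with pole at the centre, so it is positive there. The second sum is the Green's function of $\R^2/\Z^2$.

Bailey, Borwein, Crandall, and Zucker \cite{BBCZ} discovered numerically, and then proved, that at rational points both sums are $1/\pi$ times the logarithm of an algebraic number. By symmetry it is enough to look at the points $(p/s,q/s)$ with $0\le p\le q\le s/2$ and $\gcd(p,q,s)=1$. We call such a triple $(p,q,s)$ \emph{reduced} if $s\ge3$, and \emph{interior} if moreover $0<p<q<s/2$. Put
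\[
\alpha(p,q,s)=\exp\bigl(8\pi\phi_2(p/s,q/s)\bigr),\qquad
\beta(p,q,s)=\exp\bigl(8\pi s\,\psi_2(p/s,q/s)\bigr).
\]
Since $\phi_2$ vanishes on the boundary of the square, we always assume $q<s/2$ when we speak of $\alpha$. The minimal polynomials of $\alpha$ and $\beta$ over $\Q$ are the \emph{Poisson polynomials}.

From the first tables, Kimberley conjectured that $\alpha(1,1,s)$ has degree
\begin{equation}\label{E:kappa}
\kappa(s)=\frac{s^2}{4}\prod_{\ell\mid s}\Bigl(1-\frac1\ell\Bigr)\Bigl(1-\frac{\chi_{-4}(\ell)}{\ell}\Bigr),
\end{equation}
where $\ell$ runs over primes and $\chi_{-4}=\left(\frac{-4}{\cdot}\right)$. This was tested on a large scale and proved by Bailey, Borwein, Kimberley, and Ladd \cite{BBKL}, who also showed that the polynomial of $\alpha(1,1,s)$ is palindromic for even $s$. Bailey \cite{Bailey23,BaileyTalks} then used integer relation algorithms to compile a catalogue for general $p$ and $q$. He found that \eqref{E:kappa} no longer gives the degree in all cases. His \emph{generalized Kimberley formula} predicts the degree $2\kappa(s)$ if $s$ is even and $p+q$ is odd, and $\kappa(s)$ otherwise, apart from some exceptional triples for which the degree is half as large. He also observed that many points with the same denominator share one polynomial. A similar catalogue for $\beta$, with more than a thousand cases in the range $s\le40$, appears in \cite{Bailey25}. As far as we know, these patterns have not been proved away from the diagonal $p=q$. They lead to three problems:
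\begin{itemize}
\item[(i)] Prove the generalized Kimberley formula and determine its exceptional triples.
\item[(ii)] Determine the degree of $\beta(p,q,s)$.
\item[(iii)] Decide when two points have the same Poisson polynomial.
\end{itemize}

We solve these problems for every denominator. For instance, an interior triple is exceptional in (i) if and only if $s$ divides a member of the Pythagorean triple
\begin{equation}\label{E:ABC}
A=q^2-p^2,\qquad B=2pq,\qquad C=p^2+q^2,
\end{equation}
and no other triple is exceptional. The same argument shows that two rational points of the open square lie on one equipotential of $\phi_2$ only if a symmetry of the square takes one to the other.

The link between Poisson polynomials and complex multiplication by $\Z[i]$ is already used in \cite{BBKL}. On the diagonal, $\alpha$ is a single division value of a Weber function, so class field theory gives its degree. In general it is a product of two division values, and one must exclude accidental equalities between such products. We take logarithms of all conjugates at once and expand in characters of a ray class group, which brings in the non-zero values $L'(\chi,0)$. This use of Kronecker's limit formula to control fields generated by elliptic units is due to Ramachandra \cite{Ram64}, and was developed by Schertz \cite{Schertz} and by Koo and Yoon \cite{KY}. In our setting the relation has four terms, possibly of different conductors, and many characters give no information because an Euler factor vanishes. We show that these characters are too few to carry a four-term relation.

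Section~\ref{S:tools} expresses $\alpha$ and $\beta$ through division values and recalls the limit formula. Section~\ref{S:chars} supplies the characters that we need, and Section~\ref{S:relations} classifies the four-term relations. The solutions of (i)--(iii) are stated and proved in Section~\ref{S:results}. Some cases are worked out in Section~\ref{S:examples}, and Section~\ref{S:remarks} discusses what remains open. The exceptional triples with $s\le25$ are listed in Appendix~\ref{A:table}.

\section{Tools of the trade}\label{S:tools}
Let $K=\Q(i)$, $\OO=\Z[i]$, $\mu=\{\pm1,\pm i\}$, $\rho=1+i$, and $h=\rho/2$. The letter $\varpi$ denotes a Gaussian prime, taken up to units, and $N$ denotes the norm. We write each non-zero ideal as $\ff=\rho^e\fn$ with $\fn$ odd, and we put
\[
\Phi(\ff)=|(\OO/\ff)^\times|,\qquad G_\ff=(\OO/\ff)^\times/(\text{image of }\mu).
\]
Thus $G_\ff$ is the ray class group modulo $\ff$. The group $\mu$ injects into $(\OO/\ff)^\times$ unless $\ff\mid2$. In particular, $\kappa(s)=\Phi(s)/4=|G_{s}|$ for $s\ge3$.

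Let $T=K/\OO$. The \emph{level} of $w\in T$ is its annihilator in $\OO$, and $[w]$ denotes the class $\mu w$. The group $U=\widehat{\OO}^\times$ acts on $T$ and fixes $h$, and $G_\ff$ permutes the classes of level $\ff$ simply transitively. If $e\ge2$, let $\eta\in(\OO/\ff)^\times$ be the non-trivial element that is congruent to $1$ modulo $\ff/\rho$. Then $\eta w=w+h$ for every $w$ of level $\ff$. If $e\le1$, put $\eta=1$.

For $w=x+iy$, set
\[
\lambda(w)=2\pi\psi_2(x,y)=\frac1{2\pi}\sum_{0\ne\nu\in\OO}\frac{e^{2\pi i\operatorname{Re}(\bar\nu w)}}{|\nu|^2}.
\]
This function is invariant under $\mu$ and complex conjugation, and it equals $-\log|w|+O(1)$ near $0$. Its Fourier series shows that
\begin{equation}\label{E:dist}
\lambda(w)+\lambda(w+h)=\lambda(\rho w).
\end{equation}
Let $\wp$ be the Weierstrass function of $\OO$ and put $P(w)=\wp(w)/\wp(1/2)$. This is the coordinate $X$ on the model $E:Y^2=X^3-X$ of $\CC/\OO$, and
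\[
P(iw)=-P(w),\qquad P(\bar w)=\overline{P(w)},\qquad P(w+h)=-1/P(w).
\]
We also have
\begin{equation}\label{E:lstar}
\lambda^*(w):=\log|P(w)|=2\lambda(w)-2\lambda(w+h)=4\lambda(w)-2\lambda(\rho w).
\end{equation}
Indeed, $\log|P(w)|-2\lambda(w)+2\lambda(w+h)$ is harmonic on the whole torus and changes sign under $w\mapsto w+h$, so it vanishes.

\begin{lemma}\label{L:division}
Let $(p,q,s)$ be reduced and let $z=(p+qi)/s$.
\begin{itemize}
\item[(i)] We have $\alpha(p,q,s)=|P(hz)|^2$ and $\lambda^*(hz)>0$.
\item[(ii)] There is a function $Q_s\in\Q(P)$ with $Q_s(iw)=(-1)^sQ_s(w)$ such that $\log|Q_s(w)|=2s\lambda(w)$ for every $w\in T$ of order $s$. In particular, $\beta(p,q,s)=|Q_s(z)|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Select the odd indices with the factor $(1-(-1)^m)(1-(-1)^n)/4$. By \eqref{E:dist},
\begin{align*}
2\pi\phi_2(p/s,q/s)&=\lambda\bigl(\tfrac z2\bigr)+\lambda\bigl(\tfrac z2+h\bigr)-\lambda\bigl(\tfrac{z+1}2\bigr)-\lambda\bigl(\tfrac{z+1}2+h\bigr)\\
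&=\lambda(hz)-\lambda(hz+h).
\end{align*}
With \eqref{E:lstar} and the positivity of $\phi_2$, this gives (i).

The function $\lambda$ is the archimedean N\'eron function of $E$, and $E$ has discriminant $64$. Hence the division polynomials $\Psi_k$ of $E$ satisfy
\[
\log|\Psi_k(w)|=k^2\lambda(w)-\lambda(kw)+\frac{k^2-1}{12}\log64\qquad(kw\ne0)
\]
(see \cite[Chapter~VI, \S3 and Exercise~6.4]{Silverman}). Put $Q_s=2^{-s}\Psi_{s+2}/(\Psi_2\Psi_{s+1})$. This function is even and defined over $\Q$, so it lies in $\Q(P)$. Its parity follows from $\Psi_k(iw)=i^{1-k^2}\Psi_k(w)$. If $w$ has order $s$, then $(s+1)w=w$ and $(s+2)w=2w\neq0$, and the last display gives $\log|Q_s(w)|=2s\lambda(w)$.
\end{proof}

The group $\Gal(\overline\Q/K)$ acts $\OO$-linearly on the torsion of $E$, so there is a homomorphism $\sigma\mapsto a_\sigma\in U$ with
\begin{equation}\label{E:galois}
\sigma(P(w))=P(a_\sigma w)\qquad(0\ne w\in T).
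\end{equation}
If $w$ has level $\ff$, then $P(w)^2$ generates the ray class field $K_\ff$ over $K$ \cite[Theorem~II.5.6]{Silverman}. Therefore $\sigma\mapsto a_\sigma$ induces isomorphisms $\Gal(K_\ff/K)\cong G_\ff$, and it maps onto $U/\mu$.

We regard a continuous character $\chi$ of $U/\mu$ as a primitive Dirichlet character modulo its conductor $\fc$. This defines $\chi(\varpi)$ for all $\varpi\nmid\fc$. For $F=\lambda$ or $\lambda^*$ and a point $w\in T$ at which $F$ is finite, put
\[
S_F(\chi,w)=\int_U\bar\chi(b)F(bw)\,db.
\]
Then $S_F(\chi,aw)=\chi(a)S_F(\chi,w)$ for $a\in U$. In particular, $S_F(\chi,w)=0$ unless $\fc$ divides the level of $w$. The next lemma is a form of the classical computation in \cite{Ram64}.

\begin{lemma}\label{L:KLF}
Let $w$ have level $\ff=\rho^e\fn$, and let $\chi\ne1$ have conductor $\fc\mid\ff$. Suppose that $\chi(\varpi)\ne1$ for every $\varpi\mid\ff$ with $\varpi\nmid\fc$. Then $S_\lambda(\chi,w)\ne0$. If in addition $e=0$, or $e\ge2$ and $\chi(\eta)=-1$, then $S_{\lambda^*}(\chi,w)\ne0$.
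\end{lemma}
\begin{proof}
We may take $w=1/f$, where $\ff=(f)$. Kronecker's second limit formula \cite{Stark} says that for $v\notin\OO$ the analytic continuation of $\sum_{\nu\in\OO}|v+\nu|^{-2t}$ equals $2\lambda(v)t+O(t^2)$ at $t=0$. Moreover,
\[
\sum_{b\in(\OO/\ff)^\times}\bar\chi(b)\sum_{\nu\in\OO}\Bigl|\frac bf+\nu\Bigr|^{-2t}
=4|f|^{2t}L(\bar\chi,t)\prod_{\varpi\mid\ff,\ \varpi\nmid\fc}\bigl(1-\bar\chi(\varpi)|\varpi|^{-2t}\bigr).
\]
The zero of $L(\bar\chi,t)$ at $t=0$ is simple, by the functional equation and the fact that $L(\chi,1)\ne0$. Thus
\[
\Phi(\ff)S_\lambda(\chi,w)=2L'(\bar\chi,0)\prod_{\varpi\mid\ff,\ \varpi\nmid\fc}(1-\bar\chi(\varpi))\ne0.
\]
By \eqref{E:lstar}, the ratio $S_{\lambda^*}/S_\lambda$ is $4-2\chi(\rho)$ if $e=0$, and $2-2\chi(\eta)$ if $e\ge2$.
\end{proof}

\section{Characters of ray class groups}\label{S:chars}
For $u\in\mu$ we have
\[
N(\rho-u)\in\{1,5\},\qquad N(\rho^2-u)\in\{1,5,9\},\qquad N(\rho^3-u)\in\{5,13\}.
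\]
Hence $\rho$ generates $G_3$ and $G_5$, which have orders $2$ and $4$. For an odd ideal $\fq$, the order of $\rho$ in $G_\fq$ is at least $3$ if $N\fq>9$, and at least $4$ if $N\fq>13$. We use these facts throughout the section.

Put $\ff^\circ=\ff$ if $e\ne1$, and $\ff^\circ=\fn$ if $e=1$. A character of $G_\ff$ is \emph{admissible} if it has conductor $\ff^\circ$ and, in case $e=1$, also satisfies $\chi(\rho)\ne1$. When $e\ge2$, every admissible character has $\chi(\eta)=-1$.

\begin{proposition}\label{P:two}
Suppose that $G_\ff\ne1$. Then admissible characters exist. Let $g\in(\OO/\ff)^\times$, and assume that $g\bar g=1$ if $\ff=\bar\ff$. If all admissible characters take the same value at $g$, then $g$ equals $1$ or $\eta$ in $G_\ff$.
\end{proposition}
\begin{proof}
If $\chi(g)$ is constant on more than half of a coset of a group of characters, then that group is trivial at $g$. At least three quarters of the characters modulo an odd prime power are primitive. The primitive characters modulo $\rho^e$, for $e\ge2$, form the coset $\chi(\eta)=-1$. Varying one prime power at a time, we obtain the following for any modulus in which $\rho$ does not have exponent $1$:
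\begin{itemize}
\item[($*$)] an element at which all primitive Dirichlet characters agree is $1$ or $\eta$.
\end{itemize}
Here the Dirichlet characters need not be trivial on $\mu$.

Let $\fq$ be an odd divisor of $\ff$ that is prime to $\ff/\fq$. Call $\fq$ \emph{free} if for every primitive Dirichlet character $\chi'$ modulo $\ff^\circ/\fq$ there is a character $\chi_\fq$ modulo $\fq$ such that $\chi'\chi_\fq$ is admissible. The proposition holds as soon as some $\fq$ is free and $g$ is congruent modulo $\fq$ to an element of $\mu$. Indeed, we may then assume that $g\equiv1\pmod\fq$ and apply ($*$) modulo $\ff^\circ/\fq$.

\emph{Case 1: an odd prime power $\fq=(\varpi^k)$ with $N\fq>9$ exactly divides $\ff$.} Fix a primitive $\chi'$. The characters $\chi_\fq$ for which $\chi'\chi_\fq$ is trivial on $\mu$ form a coset $\YY$ of the dual of $G_\fq$, and $|\YY|\ge3$.

If $k\ge2$, the proportion of imprimitive characters in $\YY$ is $1/N\varpi\le1/5$. When $e=1$, the condition at $\rho$ excludes at most a further $1/4$. So more than half of $\YY$ gives admissible characters.

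If $k=1$, the only imprimitive character is the trivial one, and the condition at $\rho$ excludes at most $1/3$ of $\YY$. So at least one third of $\YY$ gives admissible characters. For a suitable $\chi'$ this proportion is at least $2/3$. This is clear if $\ff^\circ=\fq$, since the trivial character is trivial at $\rho$. If $\ff^\circ\ne\fq$, choose $\chi'$ with $\chi'(i)\ne1$, so that $\YY$ does not contain the trivial character. Such a $\chi'$ exists by ($*$) unless $\ff^\circ/\fq=(2)$, and in that case $\chi'(i)=-1$.

For every $k$ we conclude that $\fq$ is free and that $\chi_\fq(g)$ is constant on more than half of some coset $\YY$. Hence $g$ is trivial in $G_\fq$, as required.

In the remaining cases $\fn$ divides $15$.

\emph{Case 2: $\fn\in\{(1),(3),(5),(15)\}$.} If $\fn=(1)$, then $e\ge4$ and $\eta\ne1$ in $G_\ff$. The admissible characters form the coset $\chi(\eta)=-1$, and we are done. Otherwise put $\fq=(5)$ if $5\mid\fn$, and $\fq=(3)$ if not. The elements of norm one modulo $\fq$ form a group of order $4$, which must be $\mu$. As $g\bar g=1$, it suffices to show that $\fq$ is free.

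We have $(\OO/5)^\times\cong\mu\times\mu$ with $\mu$ embedded diagonally, so every character of $\mu$ has at least two primitive extensions modulo $5$. They take different values at $\rho$, since $\rho$ generates $G_5$. Thus $(5)$ is free. Every character of $\mu$ also has a non-trivial extension modulo $3$. This settles $\fn=(3)$ for $e\ne1$. For $e=1$, the non-trivial character of $G_3$ is admissible.

\emph{Case 3: $\fn=\fp$ or $3\fp$, where $N\fp=5$.} Since $\mu\cong(\OO/\fp)^\times$, we may identify $G_\ff$ with $(\OO/\fg)^\times$, where $\fg=\ff/\fp$. A character $\chi'$ of the latter group gives a character ramified at $\fp$ if and only if $\chi'(i)\ne1$. Let $\YY$ consist of all $\chi'$ if $e\le1$, and of those with $\chi'(\eta)=-1$ if $e\ge2$. It suffices to show that more than half of $\YY$ is admissible.

If $\fn=\fp$, then $e\ge2$. The condition $\chi'(i)=1$ holds nowhere on $\YY$ for $e=2,3$, and on a quarter of $\YY$ for $e\ge4$. If $\fn=3\fp$, it holds on a quarter of $\YY$, and an eighth of $\YY$ is unramified at $3$. The condition at $\rho$ excludes nothing more when $e=1$, because $G_{3\fp}$ is cyclic of order $8$ and $\rho$ generates its quotient $G_3$, hence the whole group.
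\end{proof}

Relations with four terms require imprimitive characters too. For $\varpi\mid\ff$, let $\ff_\varpi$ be the part of $\ff$ prime to $\varpi$. Let $D_\varpi\subset G_\ff$ be the inverse image of the subgroup of $G_{\ff_\varpi}$ generated by $\varpi$; this is the decomposition group of $\varpi$. A character of $G_\ff$ that is non-trivial on every $D_\varpi$ satisfies the hypothesis of Lemma~\ref{L:KLF}.

\begin{proposition}\label{P:decomp}
Let $\ff=(\rho^en)$, where $n$ is an odd positive integer.
\begin{itemize}
\item[(i)] If $n=1$, or if $n\in\{3,5\}$ and $e\le2$, then $D_\varpi=G_\ff$ for all $\varpi\mid\ff$.
\item[(ii)] In all other cases $\sum_{\varpi\mid n}1/|D_\varpi|<1/4$, and $|D_\rho|\ge4$ if $e>0$.
\end{itemize}
\end{proposition}
\begin{proof}
In (i), the only non-trivial groups $G_{\ff_\varpi}$ are $G_3$ and $G_5$, for $\varpi=\rho$, and $G_{2\bar\varpi}$, for $\varpi=2\pm i$. The last group has order $2$, and $\varpi$ generates it because $N(\varpi-u)\le10<N(2\bar\varpi)$ for $u\in\mu$.

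In (ii), the order of $\rho$ in $G_n$ is at least $4$ if $n\ge5$. If $n=3$, then $D_\rho=G_\ff$ has order at least $8$. This proves the claim about $D_\rho$.

For a rational prime $\ell\mid n$, put $\delta_\ell=\sum_{\varpi\mid\ell}1/|D_\varpi|$. If $\varpi^k$ exactly divides $n$ and $f$ is the order of $\varpi$ in $G_{\ff_\varpi}$, then $|D_\varpi|\ge f\Phi(\varpi^k)/4$, and $|D_\varpi|=f\Phi(\varpi^k)$ unless $\ff_\varpi\mid2$.

Suppose first that $n$ is a power of $\ell$. If $n\ge7$, these formulas give $|D_\varpi|\ge12$. If $n=3$, then $e\ge3$ and $|D_3|\ge8$. If $n=5$, then $N\ff_\varpi\ge40$, whereas $N(\varpi^j-u)\le36$ for $j\le2$. So $f\ge3$ and $|D_\varpi|\ge12$. In each case $\delta_\ell\le1/6$.

Now let $n$ have $r\ge2$ distinct prime factors. Fix $\ell\mid n$, let $n'$ be the part of $n$ prime to $\ell$, and let $j$ be the number of prime factors of $n$ that are at least $\ell$. Then $n'\ge\max(3,\ell^{j-1})$. For some $u\in\mu$, the non-zero number $\varpi^f-u$ lies in $\ff_\varpi$, and it is also divisible by $\rho$. If $\ell$ is inert, this gives $\ell^f\ge\sqrt2\,n'-1>n'$, so $f\ge j$. If $\ell$ splits, it gives $|\varpi|^f\ge\sqrt2\,|\varpi|n'-1>|\varpi|n'$, so $f\ge2j$. Hence
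\begin{equation}\label{E:delta}
\delta_\ell\le\frac1{j(\ell^2-1)}\quad(\ell\text{ inert}),\qquad
\delta_\ell\le\frac1{j(\ell-1)}\quad(\ell\text{ split}).
\end{equation}
We divide the prime factors of $n$ into four groups.

For $\ell=3$ we have $j=r$, so $\delta_3\le1/(8r)$.

For $\ell=5$, take $\varpi=2+i$. Since $\varpi\equiv-1\pmod{\bar\varpi}$, we have $u=(-1)^f$, and $n'$ divides $(-\varpi)^f-1$. For $f=1,\dots,7$ this number is
\[
-3-i,\ \ 2+4i,\ \ -3-11i,\ \ -8+24i,\ \ 37-41i,\ \ -118+44i,\ \ 277+29i.
\]
None of these is divisible by an odd rational prime. Thus $f\ge8$, the same holds for $\bar\varpi$, and $\delta_5\le1/16$.

Let $\ell_1<\dots<\ell_d$ be the inert prime factors greater than $3$. For $\ell_k$ we have $\ell_k\ge4k+3$ and $j\ge d-k+1\ge d/k$. Since $(4k+2)(4k+4)\ge48k$, these primes contribute at most $1/48$ in total.

Finally, let $\ell'_1<\dots<\ell'_t$ be the split prime factors greater than $5$. They contribute at most $1/12$ if $t\le1$. In general they are congruent to $1$ or $5$ modulo $12$, so $\ell'_k\ge6k+5$. With $H_t=1+\frac12+\dots+\frac1t$, their contribution is at most
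\[
\sum_{k=1}^t\frac1{(t-k+1)(6k+4)}=\frac1{6t+10}\Bigl(H_t+\sum_{k=1}^t\frac6{6k+4}\Bigr)\le\frac{2H_t-2/5}{6t+10}<\frac18.
\]
The last inequality says that $16H_t<6t+66/5$. It holds for $t=1,2$, and then for all $t$ by induction.

If $t\le1$, the total is at most $\frac1{16}+\frac1{16}+\frac1{48}+\frac1{12}<\frac14$. If $t\ge2$, then $r\ge3$ whenever $3\mid n$, and the total is less than $\frac1{24}+\frac1{16}+\frac1{48}+\frac18=\frac14$.
\end{proof}

\begin{lemma}\label{L:parseval}
Let $G$ be a finite abelian group, and let $\xi\in\R[G]$ have at most $m$ positive and at most $m$ negative coefficients. Let $D_1,\dots,D_r$ be subgroups with $\sum_j1/|D_j|<1/m$. If every character with $\chi(\xi)\ne0$ is trivial on some $D_j$, then $\xi=0$.
\end{lemma}
\begin{proof}
Write $\xi=\sum\xi_gg$. For a subgroup $D$, Parseval's identity on $G/D$ gives
\[
\frac1{|G|}\sum_{\chi|_D=1}|\chi(\xi)|^2=\frac1{|D|}\sum_{xD\in G/D}\Bigl(\sum_{g\in xD}\xi_g\Bigr)^2\le\frac m{|D|}\sum_g\xi_g^2.
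\]
For the inequality, keep in each inner sum only the terms that have the sign of that sum, and apply Cauchy--Schwarz. Summing over $D=D_j$ and using Parseval's identity on $G$, we get $\sum\xi_g^2\le\bigl(m\sum_j1/|D_j|\bigr)\sum\xi_g^2$. This forces $\xi=0$.
\end{proof}

\section{Four-term relations among division values}\label{S:relations}

\begin{proposition}\label{P:four}
Let $w,w'\in T\setminus\{0,h\}$ and $a\in U$. Assume that either
\begin{itemize}
\item[(a)] $F=\lambda^*$ and $\lambda^*(w)\lambda^*(w')\ne0$, or
\item[(b)] $F=\lambda$, and $w$ and $w'$ have the same order $s\ge3$.
\end{itemize}
If
\begin{equation}\label{E:four}
F(baw)+F(ba\bar w)=F(bw')+F(b\bar w')\qquad\text{for all }b\in U,
\end{equation}
then the unordered pairs $\{[aw],[a\bar w]\}$ and $\{[w'],[\bar w']\}$ are equal.
\end{proposition}
\begin{proof}
\emph{Step 1: normalization.} In case (a) we have $[\bar w]\ne[w+h]$, because $\lambda^*(\bar w)=\lambda^*(w)$ and $\lambda^*(w+h)=-\lambda^*(w)$. If the level of $w$ has $e=1$, we replace $w$ by $w+h$, which has odd level, and we change the sign of that side of \eqref{E:four}. In case (b) it can happen that $[\bar w]=[w+h]$. The level of $w$ is then self-conjugate with $e\ge2$, and we use \eqref{E:dist} to rewrite that side as $\lambda(ba\rho w)$. We treat $w'$ in the same way. The relation becomes
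\begin{equation}\label{E:normal}
\varepsilon\sum_{v\in V}F(bv)=\varepsilon'\sum_{v\in V'}F(bv)\qquad(b\in U),
\end{equation}
with signs $\varepsilon,\varepsilon'$ and multisets $V,V'$ that have the following properties.
\begin{itemize}
\item Each of $V,V'$ is either a $U$-multiple of a pair $\{v,\bar v\}$ with $[\bar v]\ne[v+h]$ or, in case (b) only, a single point of self-conjugate level.
\item A sign is $-1$ only in case (a), and only on a side with odd levels.
\item If some level has $e=1$, then we are in case (b) with $s$ even, and all levels are divisible by $\rho$.
\end{itemize}
It suffices to prove that $\varepsilon=\varepsilon'$ and that the multisets of classes $[V]$ and $[V']$ agree. For single points, note that $[a\rho w]=[\rho w']$ implies $\{[aw],[aw+h]\}=\{[w'],[w'+h]\}$.

\emph{Step 2: trivial ray class groups.} Suppose that $G_\ff=1$ for every level $\ff$ in \eqref{E:normal}. Then each level divides $\rho^3$ or $\rho(2\pm i)$, and it carries only one class. In case (a), the levels $\rho^2$ and $\rho^3$ are excluded by $[\bar v]\ne[v+h]$. So $V$ and $V'$ both consist of a point of level $2+i$ and a point of level $2-i$. The two sums in \eqref{E:normal} are then equal and non-zero, so $\varepsilon=\varepsilon'$.

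In case (b), the two classes $[1/4]$ and $[(1+2i)/4]$ of level $4$ are fixed by conjugation and exchanged by adding $h$. So no point of level $4$ was changed in Step~1, and the original levels of $w$ and $w'$ also have trivial ray class groups. They are $\rho^3$ if $s=4$, $2\pm i$ if $s=5$, and $\rho(2\pm i)$ if $s=10$, and no other $s$ occurs. The conclusion follows in each case.

\emph{Step 3: a maximal level.} From now on, let $\ff=\rho^e\fn$ be a level in \eqref{E:normal} that has $G_\ff\ne1$ and divides no other level there. Let $\chi$ be admissible for $\ff$. By Lemma~\ref{L:KLF}, $S_F(\chi,v)\ne0$ for $v$ of level $\ff$. For the other points $S_F(\chi,v)=0$, since $\ff^\circ$ does not divide their levels. (For $e=1$ this uses the last property in Step~1.) We integrate \eqref{E:normal} against $\bar\chi$.

Both sides must contain a point of level $\ff$. Indeed, admissible characters exist, so one such point cannot stand alone. If one side had two and the other none, then $\ff=\bar\ff$ and that side would come from a pair $\{v,\bar v\}$ with $\bar v=cv$, $c\bar c=1$, and $\chi(c)=-1$ for all admissible $\chi$. Proposition~\ref{P:two} would give $e\ge2$ and $c=\eta$ in $G_\ff$, contrary to $[\bar v]\ne[v+h]$.

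Suppose that $\ff\ne\bar\ff$. Then each side has exactly one point of level $\ff$, say $v$ and $gv$, and $\chi(g)=\varepsilon\varepsilon'$ for all admissible $\chi$. By Proposition~\ref{P:two}, $g$ is $1$ or $\eta$ in $G_\ff$. If $e\le1$, then $g=1$, and so $\varepsilon=\varepsilon'$. If $e\ge2$, then $\varepsilon=\varepsilon'=1$ and $\chi(\eta)=-1$, so again $g=1$. The same argument applies to $\bar\ff$, and hence $[V]=[V']$.

\emph{Step 4: the self-conjugate case.} If $\ff=\bar\ff$, then all points in \eqref{E:normal} have level $\ff$. Fix one of them, $v_0$, and use it to identify the classes of level $\ff$ with $G_\ff$. Put
\[
\theta=\varepsilon\sum_{v\in V}[v]-\varepsilon'\sum_{v\in V'}[v]\in\Z[G_\ff].
\]
Then $\chi(\theta)S_F(\chi,v_0)=0$ for every character $\chi$ of $G_\ff$. Let $\xi=(1-\eta)\theta$ in case (a) with $e\ge2$, and let $\xi=\theta$ otherwise. By Lemma~\ref{L:KLF}, every $\chi$ with $\chi(\xi)\ne0$ is trivial on some $D_\varpi$. In case (a) this $\varpi$ is odd, because either $e=0$, or $\chi(\eta)=-1$ and $\eta\in D_\rho$.

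We claim that $\xi=0$. If $\ff$ is as in Proposition~\ref{P:decomp}(ii), this follows from Lemma~\ref{L:parseval}. In case (a) we take $m=4$ and the odd primes dividing $\ff$. In case (b) we take $m=2$ and all primes dividing $\ff$.

If $\ff$ is as in Proposition~\ref{P:decomp}(i), then only the trivial character can be non-zero on $\xi$, so all coefficients of $\xi$ are equal. Their sum is $0$, with two possible exceptions. The first is case (b) with three points. There the sum is $\pm1$, which is impossible since $|G_\ff|>1$. The second is case (a) with $\varepsilon\ne\varepsilon'$ and $\ff=(3)$ or $(5)$. For $\ff=(3)$, the formula $\Psi_3=3X^4-6X^2-1$ shows that $S_{\lambda^*}(1,v_0)=-\frac14\log3\ne0$. The sum of the coefficients must then vanish, whereas it is $\pm4$. For $\ff=(5)$, the elements of norm one lie in $\mu$, so $[\bar v]=[v]$ for all $v$ of level $5$. Then $\xi$ is non-zero and supported on at most two of the four elements of $G_5$, which is again impossible. This proves the claim.

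If $\xi=\theta$, we get $\varepsilon=\varepsilon'$ and $[V]=[V']$ at once. If $\xi=(1-\eta)\theta$, then both signs are $1$ and $[V]+\eta[V']=[V']+\eta[V]$ as multisets. Now $\eta\ne1$ in $G_\ff$, and the two elements of $[V]$ do not differ by $\eta$. So $[V]$ is disjoint from $\eta[V]$, and therefore $[V]=[V']$.
\end{proof}

\section{Main results}\label{S:results}
Let $(p,q,s)$ be reduced, and put $\gamma=p+qi$ and $z=\gamma/s$. To treat both sums together, set
\[
(R,w)=(P,hz)\ \text{ for }\alpha,\qquad (R,w)=(Q_s,z)\ \text{ for }\beta.
\]
By Lemma~\ref{L:division}, the number under study is $\Theta=|R(w)|^2=R(w)R(\bar w)$. Let $M$ be the group of $u\in\mu$ that leave the function $R$ invariant. Thus $M=\mu$ for $\beta$ with $s$ even, and $M=\{\pm1\}$ in all other cases. Units outside $M$ change the sign of $R$. Let $\ff$ be the level of $w$ and put $\fm=\ff\cap\bar\ff$. Since $s\ge3$, we have $\ff\nmid2$.

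As $\Theta$ is real, its minimal polynomials over $\Q$ and over $K$ coincide. By \eqref{E:galois}, $\Theta$ lies in $K_\fm$, and its conjugates are the numbers $R(aw)R(a\bar w)$ with $a\in G_\fm$.

\begin{proposition}\label{P:conj}
Let $w'\in T\setminus\{0,h\}$. Assume that $\lambda^*(w')\ne0$ in the case of $\alpha$, and that $w'$ has order $s$ in the case of $\beta$. For $a\in U$, the equality $R(aw)R(a\bar w)=|R(w')|^2$ holds if and only if
\begin{equation}\label{E:crit}
aw\in\mu w'\cup\mu\bar w'\qquad\text{and}\qquad a\equiv u\bar a\pmod\fm\ \text{ for some }u\in M.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that the equality holds. Applying $\Gal(\overline\Q/K)$ and taking logarithms of absolute values, we obtain \eqref{E:four}. Proposition~\ref{P:four} then gives $aw\in\mu w'\cup\mu\bar w'$ and $a\bar w=u\bar a\bar w$ for some $u\in\mu$. Whenever these two conditions hold, we have
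\[
R(aw)R(a\bar w)=R(aw)R(u\,\overline{aw})=\pm|R(aw)|^2=\pm|R(w')|^2\ne0,
\]
and the sign is $+$ exactly when $u\in M$. Finally, $a\bar w=u\bar a\bar w$ means that $a\equiv u\bar a\pmod{\bar\ff}$. By complex conjugation this is equivalent to the same congruence modulo $\ff$, and hence modulo $\fm$.
\end{proof}

Recall $A,B,C$ from \eqref{E:ABC}. The next two theorems solve Problems (i) and (ii).

\begin{theorem}\label{T:alpha}
Let $(p,q,s)$ be reduced with $q<s/2$. Put $d=2\kappa(s)$ if $s$ is even and $p+q$ is odd, and $d=\kappa(s)$ otherwise. Then
\[
\deg\alpha(p,q,s)=\begin{cases}
d/2,&\text{if $0<p<q$ and $s$ divides $A$, $B$, or $C$},\\
d,&\text{otherwise}.
\end{cases}
\]
In the second case, $\Q(\alpha)=K_\fm\cap\R$.
\end{theorem}

\begin{theorem}\label{T:beta}
Let $(p,q,s)$ be reduced and let $\beta=\beta(p,q,s)$.
\begin{itemize}
\item[(i)] If $s$ is odd, then $\deg\beta=\deg\alpha(p,q,s)$.
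\item[(ii)] Let $s$ be even and $p+q$ odd. Then $\deg\beta=\kappa(s)/2$ if the triple is interior and $s$ divides $2A$, $2B$, or $2C$. Otherwise $\deg\beta=\kappa(s)$.
\item[(iii)] Let $s$ be even and $p,q$ odd. Then $\deg\beta=\kappa(s)/8$ if $s\mid C$, and $\deg\beta=\kappa(s)/4$ if the triple is interior and $s$ divides $A$, $B$, $A+B$, or $A-B$. Otherwise $\deg\beta=\kappa(s)/2$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{T:alpha} and \ref{T:beta}]
Write $s=2^kn$ with $n$ odd. No rational prime factor of $s$ divides $\gamma$, and $N\gamma=C$. It follows that $\fm=(\rho^en)$, that $\ff=\bar\ff$ if and only if $\gcd(n,C)=1$, and that the odd parts of $\ff$ and $\bar\ff$ are coprime if and only if $n\mid C$. The exponent $e$ and the order of $G_\fm$ are as follows.
\[
\begin{array}{c|c|c|c}
&s\text{ odd}&s\text{ even},\ p+q\text{ odd}&s\text{ even},\ p,q\text{ odd}\\\hline
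\alpha&e\le1,\ \ \kappa(s)&e=2k+1,\ \ 2\kappa(s)&e=2k,\ \ \kappa(s)\\
\beta&e=0,\ \ \kappa(s)&e=2k,\ \ \kappa(s)&e=2k-1,\ \ \kappa(s)/2
\end{array}
\]
The degree of $\Theta$ is $|G_\fm|/|\Sigma|$, where $\Sigma$ is its stabilizer. By Proposition~\ref{P:conj} with $w'=w$, each element of $\Sigma$ has a representative $a$ with $aw=w$ or $aw=\bar w$.

Suppose first that $\ff\ne\bar\ff$. Then only $aw=w$ is possible, and \eqref{E:crit} becomes $a\equiv1\pmod\ff$ and $a\equiv u\pmod{\bar\ff}$ with $u\in M$. Since $\ff\nmid2$, different $u$ give different classes. So $|\Sigma|$ is the number of $u\in M$ with $u\equiv1\pmod{\ff+\bar\ff}$. This exceeds $1$ exactly when $n\mid C$ and $e\le2$. Note that these two conditions themselves force $\ff\ne\bar\ff$. For even $s$, the number $C$ is odd if $p+q$ is odd, and $C\equiv2\pmod4$ otherwise. The conditions therefore amount to $s\mid2C$ in Theorem~\ref{T:beta}(ii), and to $s\mid C$ in all other cases. When they hold, $|\Sigma|=4$ in Theorem~\ref{T:beta}(iii), where $M=\mu$ and $e=1$, and $|\Sigma|=2$ elsewhere.

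Next, $\bar w\in\mu w$ if and only if the triple is not interior. For $\beta$, the condition says that one of $2p$, $2q$, $q\pm p$ is divisible by $s$. For $\alpha$, it says that $\bar z\equiv uz\pmod{\rho\OO}$ for some $u\in\mu$. As $|z|<1/\sqrt2$, this means $\bar z=uz$, that is, $p=0$ or $p=q$. For triples that are not interior we thus have $\ff=\bar\ff$ and $\Sigma=1$.

It remains to treat interior triples with $\ff=\bar\ff=\fm$. Here $\bar w=cw$ with $c\ne1$ in $G_\fm$, where $c=-i\bar\gamma/\gamma$ for $\alpha$ and $c=\bar\gamma/\gamma$ for $\beta$. Since $c\bar c=1$, the criterion \eqref{E:crit} shows that $\Sigma=\{1,c\}$ if $c^2$ is congruent modulo $\fm$ to an element of $M$, and $\Sigma=1$ otherwise. As $-1\in M$, the condition is that $\bar\gamma^2/\gamma^2\equiv u\pmod\fm$ for some $u\in M$. We clear the denominator, noting that $\gamma^2$ is exactly divisible by $2$ when $p$ and $q$ are odd. The condition becomes $\bar\gamma^2-u\gamma^2\equiv0$ modulo $s$ if $s$ is odd or we are in Theorem~\ref{T:beta}(ii), and modulo $\rho s$ in the other cases. Up to units,
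\[
\bar\gamma^2-u\gamma^2=2B,\ \ 2A,\ \ \rho(A-B),\ \ \rho(A+B)\qquad\text{for }u=1,\ -1,\ i,\ -i.
\]
A rational integer $m$ satisfies $s\mid\rho m$ only if $s\mid m$. So for $M=\{\pm1\}$ the condition is that $s$ divides $A$ or $B$. In Theorem~\ref{T:beta}(ii) the numbers $A\pm B$ are odd, and the condition is that $s$ divides $2A$ or $2B$. In Theorem~\ref{T:beta}(iii) it is that $s$ divides one of $A$, $B$, $A\pm B$.

Finally, each of these divisibilities implies $\ff=\bar\ff$. Indeed, $A^2+B^2=C^2$, so an odd prime dividing $C$ and one of $A$, $B$, $A\pm B$ divides $A$. It then divides $p$ and $q$, so it cannot divide $s$.
\end{proof}

For Problem (iii), write $(p',q')\sim(p,q)$ if there is an integer $m$ prime to $s$ such that $(p',q')$ is congruent modulo $s$ to $(\pm mp,\pm mq)$ or $(\pm mq,\pm mp)$, with independent signs.

\begin{theorem}\label{T:share}
Let $(p,q,s)$ and $(p',q',s')$ be reduced.
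\begin{itemize}
\item[(i)] The numbers $\alpha(p,q,s)$ and $\alpha(p',q',s')$ have the same minimal polynomial if and only if $s'=s$, $(p',q')\sim(p,q)$, and $p'+q'\equiv p+q\pmod2$.
\item[(ii)] Let $s'=s$. The numbers $\beta(p,q,s)$ and $\beta(p',q',s)$ have the same minimal polynomial if and only if one of the following holds:
\begin{itemize}
\item[$\bullet$] $(p',q')\sim(p,q)$;
\item[$\bullet$] $s$ is even and $(p',q')\sim(p+\frac s2,\,q+\frac s2)$;
\item[$\bullet$] $s\equiv2\pmod4$, $p$ and $q$ are odd, and $(p',q')\sim(p-q+\frac s2,\,p+q+\frac s2)$.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
Let $z'$ and $w'$ belong to the second triple. Let $U_M$ be the group of $a\in(\OO/\fm)^\times$ with $a/\bar a\in M$; it contains $\mu$. By Proposition~\ref{P:conj}, the two numbers are conjugate if and only if $w'$ or $\bar w'$ lies in $U_Mw$.

We claim that $U_{\{\pm1\}}$ is generated by $\mu$, $\eta$, and the odd integers prime to $s$. These elements clearly belong to it. Conversely, after multiplying $a=x+iy$ by $i$ if necessary, we may assume that $a\equiv\bar a$, that is, $\fm\mid2y$. If $e\le1$, then $n\mid y$, and $a$ is the class of an odd integer. If $e\ge2$, then $a-(x+y)=(i-1)y$ is divisible by $\fm/\rho$. So $a$ equals $x+y$ or $\eta(x+y)$, and $x+y$ is odd. This proves the claim.

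If $a\equiv\pm i\bar a$, then $\fm\mid\rho(x\mp y)$. For $e\ge2$ this forces $\rho\mid a$, so $U_\mu=U_{\{\pm1\}}$. For $e=1$, the group $U_\mu$ is generated by $U_{\{\pm1\}}$ and the element that is congruent to $\rho$ modulo $n$. This element sends $w$ to $\rho w+h$. Since $\eta w=w+h$ for $e\ge2$, these descriptions give (ii). (When $e=1$, the second alternative in (ii) is empty, because $w+h$ has order $s/2$.)

For (i), note that $hz$ modulo $\OO$ corresponds to $z$ modulo $\rho\OO$, and that $hz+h=h(z+1)$. The condition is therefore that $z'$, up to $\mu$ and conjugation, is congruent to $mz$ for some odd $m$ prime to $s$. The congruence is taken modulo $\OO$ if $s$ is even, and modulo $\rho\OO$ if $s$ is odd. In both cases it implies $s'=s$. For even $s$ it says that $(p',q')\sim(p,q)$, and the parity condition is automatic. For odd $s$, its part modulo $\rho$ is the parity condition.
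\end{proof}

\begin{theorem}\label{T:inj}
\leavevmode
\begin{itemize}
\item[(i)] The function $\phi_2$ is injective on the set of rational points $(x,y)\ne(0,0)$ with $0\le x\le y<1/2$.
\item[(ii)] The minimal polynomial of $\alpha(p,q,s)$ is palindromic if and only if $s$ is even.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\phi_2$ takes the same value at $z$ and $z'$. Proposition~\ref{P:conj} with $a=1$ shows that $z$ is congruent modulo $\rho\OO$ to an element of $\mu z'\cup\mu\bar z'$. All these points have absolute value less than $1/\sqrt2$, so the congruence is an equality. This proves (i).

Since $\alpha>1$, its minimal polynomial is palindromic if and only if $1/\alpha=|P(w+h)|^2$ is a conjugate of $\alpha$. If $s$ is even, then $e\ge2$, and $a=\eta$ satisfies \eqref{E:crit} for $w'=w+h$. If $s$ is odd, then exactly one of $w$ and $w+h$ has odd level, so \eqref{E:crit} cannot hold.
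\end{proof}

\section{Examples}\label{S:examples}

\begin{example}[$s=5$ and $s=10$]
For $(1,2,5)$ we have $C=5$ and $\kappa(5)=4$, so $\alpha$ has degree $2$. This agrees with the evaluation $\phi_2(1/5,2/5)=\frac1{16\pi}\log5$ in \cite{BBCZ}. For $(1,3,10)$ we have $C=10$ and $\kappa(10)=8$, so $\alpha$ has degree $4$ and $\beta$ is rational. Indeed, for $z=(1+3i)/10$ both $\rho z$ and $z+h$ have level $2-i$, and there is only one class of that level. So $\lambda(z)=0$ by \eqref{E:dist}, and $\beta=1$.
\end{example}

\begin{example}[$s=12$]
Here $\kappa(12)=16$. The table lists all reduced triples with $p\ge1$. Two pairs give the same polynomial for $\alpha$ exactly when they are in the same row.
\[
\begin{array}{l|c|c|l}
(p,q)&\deg\alpha&\deg\beta&\\\hline
(1,1),\ (5,5)&16&8&\\
(1,3),\ (3,5)&16&8&\\
(1,5)&8&4&A=24\\
(1,2),\ (2,5)&32&16&\\
(1,4),\ (4,5)&32&16&\\
(2,3)&16&8&B=12\\
(3,4)&16&8&B=24
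\end{array}
\]
For $\beta$, the shift by $(6,6)$ in Theorem~\ref{T:share}(ii) merges the fourth row with the fifth, and the sixth with the seventh.
\end{example}

\begin{example}[$s=13$]
Here $\kappa(13)=36$. The pairs $(1,5)$, $(2,3)$, and $(4,6)$ have $13\mid C$, so both $\alpha$ and $\beta$ have degree $18$ there. All other pairs give degree $36$. The three exceptional pairs are equivalent under $\sim$, so they share one polynomial for $\beta$. For $\alpha$, the parity condition separates $(2,3)$ from the other two.
\end{example}

\section{Closing remarks}\label{S:remarks}
Proposition~\ref{P:conj} concerns torsion points on the hypersurface $X_1X_2=X_3X_4$ in $E^4$. By Raynaud's theorem \cite{Raynaud}, all torsion points of this hypersurface lie on finitely many torsion translates of abelian subvarieties contained in it. That theorem does not list the translates, and it leaves room for isolated solutions. The estimates of Section~\ref{S:chars} are what allow us to reach every denominator. They use the complex conjugation in \eqref{E:four}, so they do not classify all torsion points of the hypersurface.

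Two related questions are not settled here. First, Theorem~\ref{T:share}(ii) compares values of $\beta$ only for a common denominator, since the normalization of $\beta$ depends on $s$. Second, Bailey and Borwein \cite{BB} studied compressed Poisson sums, in which the square is replaced by a rectangle with complex multiplication. Lemma~\ref{L:parseval} applies to them unchanged. A degree formula for these sums would also need versions of Lemma~\ref{L:KLF} and Propositions~\ref{P:two} and~\ref{P:decomp} for non-maximal orders with non-trivial class group.

\appendix
\section{Data table}\label{A:table}
The table lists all interior triples with $s\le25$ for which the degree in Theorem~\ref{T:alpha} is halved.

{\small
\[
\begin{array}{c|c|l|l|l}
s&\kappa(s)&s\mid q^2-p^2&s\mid2pq&s\mid p^2+q^2\\\hline
5&4&&&(1,2)\\
8&8&(1,3)&&\\
10&8&&&(1,3)\\
12&16&(1,5)&(2,3),(3,4)&\\
13&36&&&(1,5),(2,3),(4,6)\\
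15&32&(1,4),(2,7)&(3,5),(5,6)&\\
16&32&(1,7),(3,5)&&\\
17&64&&&(1,4),(2,8),\\
&&&&(3,5),(6,7)\\
20&32&(1,9),(3,7)&(2,5),(4,5),&\\
&&&(5,6),(5,8)&\\
21&96&(1,8),(2,5),(4,10)&(3,7),(6,7),(7,9)&\\
24&64&(1,5),(1,7),(1,11),&(3,4),(3,8),&\\
&&(5,7),(5,11),(7,11)&(4,9),(8,9)&\\
25&100&&&(1,7),(2,11),(3,4),\\
&&&&(6,8),(9,12)
\end{array}
\]}

\end{document}
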